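\documentclass{amsart}
\usepackage{amssymb,array}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Non-smoothable Gorenstein curves]{Non-smoothable Gorenstein curve singularities with arbitrary branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stevens proved that the cone over a general self-associated set of $2n$ points in $\P^{n-1}$ fails to be smoothable exactly for $n=8$ and $n\geq10$. These cones are the Gorenstein curve singularities of embedding dimension $n$, multiplicity $2n$ and conductor $\m^3$ whose branches are smooth. We show that the same range is correct for every distribution of the multiplicity over the branches, in particular for irreducible curves. In this range the general curve has no deformation at all that leaves the class. We give an explicit irreducible non-smoothable Gorenstein curve of multiplicity $16$.

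For $n\leq9$ we also remove the assumption of generality: a rank condition on cubic forms decides the smoothability of every curve in the class. This criterion fails for each $n\geq10$.
\end{abstract}
\maketitle

\section*{Introduction}
The classical irreducible non-smoothable curve singularities, those of Mumford \cite{Mu} and Buchweitz \cite{Bu}, are not Gorenstein. Gorenstein examples were found by Stevens \cite{St}. He showed that the cone $L_{2n}^n$ over a general self-associated set of $2n$ points in $\P^{n-1}$ is smoothable for $n\leq7$ and $n=9$, and for no other $n$ \cite[Thm.~4.7]{St}. The proof compares these sets with hyperplane sections of canonical curves of genus $n+1$, building on work of Petrakiev \cite{Pe}. It is confined to unions of lines. For irreducible Gorenstein curves \cite{St} has a conjecture, on monomial curves of St\"ohr--Torres type, the smallest of which has $\delta=100$. Moreover, a count of moduli does not tell which point sets have a smoothable cone, nor into what the other cones deform.

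In this paper we consider all Gorenstein curve singularities of embedding dimension $n$ and multiplicity $2n$ whose conductor is the cube of the maximal ideal. We call them self-associated curves. The multiplicities of the branches form a partition of $2n$, and Stevens' cones belong to the partition $1+\dots+1$. Our main result (Theorem \ref{thm:main}) is that for \emph{every} partition the general curve is non-smoothable precisely when $n=8$ or $n\geq10$, and that it then deforms only into self-associated curves. The hardest case, which implies all others, is the irreducible one. It starts from the curve
\[
(t^{16},\,t^{17},\,t^{18},\,t^{19}+t^{27},\,t^{20}-t^{28},\,t^{21},\,t^{22},\,t^{23}),
\]
which is Gorenstein with $\delta=24$ and not smoothable (Proposition \ref{prop:example}).

The method is to count the cubics that vanish doubly on the projectivised tangent cone. If there are no more of them than expected, the curve is not smoothable. One would like the converse to hold for every self-associated curve. We prove that it does if and only if $n\leq9$ (Theorems \ref{thm:sixteen} and \ref{thm:sharp}). For instance, a Gorenstein $L_{16}^8$ is smoothable if and only if some cubic is singular at all sixteen points. For special curves with $n\geq10$ we obtain only a necessary condition for smoothability. All our computations can be done by hand.

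There is a parallel theory for Artinian Gorenstein algebras with Hilbert function $(1,n,n,1)$, see \cite{IE,BCR,Sz}. The plan of the proof of Theorem \ref{thm:sixteen}, to compare the degree of a determinant with its multiplicity along the smoothable locus, is taken from Jelisiejew's treatment of the case $(1,6,6,1)$ \cite{Je}. Singular cubics were already used for $14$ points in \cite{Pe}. Deformations of negative weight of reduced cones over self-associated points are also studied, by means of linear sections, in the recent preprint \cite{CC}. We do not use its results, and our statements on reduced cones may overlap with it.

\section{Preliminaries}

\subsection{}\label{ss:family}
The ground field $\k$ is algebraically closed of characteristic $0$, and $n\geq3$. Curve singularities are reduced. We write $(\mO,\m)$ for the complete local ring and $\overline\mO$ for its normalisation. By openness of versality a limit of smoothable singularities is smoothable.

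\begin{defn}
A \emph{self-associated curve} in $\A^n$ is a Gorenstein curve singularity of embedding dimension $n$ and multiplicity $2n$ whose conductor is $\m^3$.
\end{defn}

We parametrise these curves. Choose a monic $h\in\k[t]$ of degree $2n$ whose roots have the same multiplicities as the branches, and identify $\overline\mO$ with the $h$-adic completion of $\k[t]$. Then $\m\overline\mO=(h)$, the conductor is $(h^3)$ and $\delta=3n$. The dualising module has a generator $u\,dt/h^3$ with $u$ a unit. Put
\[
\rho(f)=\sum\res\frac{fu\,dt}{h^3},\qquad E=\k[t]/(h),\qquad \tau(f)=\rho(h^2f)\quad(f\in E).
\]
The subspace $\mO/(h^3)$ of $\overline\mO/(h^3)$ is Lagrangian, that is, equal to its orthogonal, for the form $\rho(fg)$. Taking orthogonals in $\k\subset\mO\subset\k+(h)$ gives $(h^2)\cap\ker\rho\subset\mO\subset\ker\rho$. Therefore
\begin{equation}\label{eq:ring}
\mO=\k+\{hf\mid f \bmod h\in V,\ \rho(hf)=0\},
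\end{equation}
where $V\subset E$ is Lagrangian for $\tau(fg)$. As the embedding dimension is $n=\dim V$, the span $V^2$ of the products of two elements of $V$ satisfies
\begin{equation}\label{eq:square}
V^2=\ker\tau .
\end{equation}

Conversely, take $h$, a unit $u$ with $\rho(1)=0$ and a Lagrangian $V$ satisfying \eqref{eq:square}. Since $\ker\tau$ is not an ideal, $V$ contains a unit. An element $f$ orthogonal to $V^3$ has $fV\subset\k$, so $f=0$ and $V^3=E$. Hence \eqref{eq:ring} is a ring with $\m^2=(h^2)\cap\ker\rho$ and $\m^3=(h^3)$. As $\ker\rho$ contains no larger ideal, $(h^3)$ is the conductor. Its colength is $6n=2\delta$, so the curve is self-associated. The triples $(h,\,u\bmod h^3,\,V)$ form a variety $\F_n$, smooth over the space $\A^{2n}$ of polynomials $h$, and \eqref{eq:ring} is a flat family over $\F_n$.

The tangent cone has coordinate ring
\[
R=\k\oplus V\oplus\ker\tau\oplus E\oplus E\oplus\cdots=\k[x_1,\dots,x_n]/I .
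\]
It is the cone over a curvilinear scheme $\Gamma\cong\Spec E$ in $\P^{n-1}$, with ideal sheaf $\I$. Because $R_l^\perp=R_{2-l}$, the ring $R$ is Gorenstein with $\omega_R=R(2)$.

Multiplying $V$ by a square root of $u$ in $E$ does not affect $R$. In questions on $R$ we may therefore take $\tau(f)=\sum\res f\,dt/h$. The variety $X_h$ of Lagrangians for this form has two components, of dimension $\binom n2$. We call $X_h^+$ the one containing $\langle1,t,\dots,t^{n-1}\rangle$ and $X_h^-$ the other. If $h$ has a root of odd multiplicity, a change of sign on the corresponding factor of $E$ interchanges them and preserves $R$. A statement on the \emph{general} curve with given multiplicities refers to a dense open subset of $X_h$, so it covers both components.

\subsection{}
Let the entries of $\gamma\in\overline\mO{}^n$ lift a basis of $V$. We consider the space of cubic forms
\[
K=K(\gamma)=\{F\mid\nabla F(\gamma)\equiv0\bmod h,\ \ F(\gamma)\equiv0\bmod h^2\}.
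\]
It depends only on $\gamma\bmod h$, and its dimension is upper semicontinuous. We have $K=H^0(\I^2(3))$. Indeed, at a simple root of $h$ both conditions say that $F$ is singular. At a root of multiplicity $m>1$ one takes local coordinates in which $\gamma$ is the first axis, so that $\I=(y_1^m,y_2,\dots,y_{n-1})$. Put
\[
b(n)=\binom{n+2}3-n(2n-1)=\frac{n(n-1)(n-8)}6 .
\]
Let $N=\Hom(I,R)$ and $W=V^*$. Then $T^1(R)$ is the quotient of $N$ by the submodule generated by the derivatives $\partial_w$, $w\in W$.

\begin{prop}\label{prop:T1}
We have $\dim T^1_{-1}(R)=\dim K-b(n)$. If $n\geq6$ and $\dim K=b(n)$, then $T^1_l(R)=0$ for all $l<0$.
\end{prop}

\begin{proof}
By local duality $N_l$ is dual to $H^1_\m(I/I^2)_{2-l}$. So $N_{-1}$ is dual to the cokernel of
\begin{equation}\label{eq:conormal}
I_3\longrightarrow H^0(\I/\I^2(3)).
\end{equation}
The two spaces have dimensions $\binom{n+2}3-2n$ and $2n(n-1)$, and the kernel is $K$. Thus $\dim N_{-1}=n+\dim K-b(n)$. The map $W\to N_{-1}$ is injective: if $\partial_wI\subset I$ with $w\neq0$, then $\Gamma$ is a cone with vertex $w$, and is not curvilinear. This proves the formula.

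Now let $N_{-1}=W$. As $R_1$ contains a non-zero divisor, it suffices to show that $N_{-2}=0$. Suppose $0\neq\varphi\in N_{-2}$, and write $x\varphi=\partial_{w(x)}$ for $x\in V$. If $\varphi(I_2)\neq0$, then $x\mapsto w(x)$ is bijective, and all derivatives of a quadric in $I_2\cap\ker\varphi$ vanish. This is impossible, as $\dim I_2=\binom{n-1}2\geq2$. So $\varphi(I_2)=0$, and $\partial_wI_2=0$ for some $w\neq0$. Then $wW\subset I_2^\perp\subset S^2W$, and the kernel of the multiplication $I_2^\perp\otimes W\to S^3W$ contains a copy of $\Lambda^2W$. This multiplication is the transpose of $F\mapsto\nabla F\in R_2^n$, which therefore has rank at most $n(2n-1)-\binom n2$. By Euler's identity at most $2n$ further conditions define $K$. Hence $\dim K\geq b(n)+\binom n2-2n>b(n)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:spec}
Fix a sign. Suppose that \eqref{eq:square} and $\dim K=b(n)$ hold at one point of $X^\pm_{t^{2n}}$. Then they hold at the general point of $X_h^\pm$, for every $h$.
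\end{lemma}

\begin{proof}
The conditions are open and the $X_h^\pm$ form a smooth family with irreducible fibres. So the claim holds for $h$ in a neighbourhood of $t^{2n}$. Rescaling $t$ brings any $h$ into this neighbourhood.
\end{proof}

\subsection{}
The next result is a filtered version of an argument of Schlessinger for cones \cite{Sc}.

\begin{prop}\label{prop:filtered}
If $T^1_l(R)=0$ for all $l<0$, then every deformation of $\mO$ over $\k[[s]]$ has a section along which the generic fibre is a self-associated curve in $\A^n$. In particular $\mO$ is not smoothable.
\end{prop}

\begin{proof}
Choose equations $f_j\in\k[[x]]$ of $\mO$, of order $d_j$, whose initial forms generate $I$. A relation of degree $e$ between the initial forms lifts to a relation $\sum r_jf_j=0$ with $r_j\in(x)^{e-d_j}$, and $(f)\cap(x)^e=\sum(x)^{e-d_j}f_j$.

Let $F_j$ be the equations of the deformation. Assume that modulo $s^k$ we have $F_j\in(x)^{d_j}$, and that these relations lift to relations with coefficients $\tilde r_j\in(x)^{e-d_j}$. Modulo $s^{k+1}$ write $F_j=F_j'+s^kg_j$, with $F_j'\in(x)^{d_j}$ and $\deg g_j<d_j$. Flatness gives $\sum\tilde r_jF_j\in s^k(f)$, so $\sum r_jg_j\in(f)+(x)^e$. If some $g_j\neq0$, let $l=\min(\ord g_j-d_j)<0$. The parts of degree $d_j+l$ of the $g_j$ define an element of $N_l$, which by assumption is zero or a derivative $\partial_w$. We remove these parts by a translation $x\mapsto x-s^kw$ and by subtracting multiples of the $s^kF_i$. After finitely many steps all $g_j$ vanish. Then $\sum\tilde r_jF_j\in s^k((f)\cap(x)^e)$, and the $\tilde r_j$ can be corrected as required.

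The process converges, and the family becomes normally flat along $x=0$. The local ring $(\mO',\m')$ of the generic fibre at $x=0$ is therefore Gorenstein with the Hilbert function of $\mO$. So $\m'^3$ has colength $3n$ in $\mO'$, while $\m'^3\overline{\mO'}$ has colength $6n$ in $\overline{\mO'}$. By semicontinuity $\delta(\mO')\leq3n$. It follows that $\delta(\mO')=3n$ and that $\m'^3=\m'^3\overline{\mO'}$ is the conductor.
\end{proof}

\subsection{Smooth branches}
Let $h$ have simple roots. After rescaling, $E=\k^{2n}$ and $\tau$ is the sum of the coordinates. The coordinates restrict to vectors $p_1,\dots,p_{2n}$ spanning $W$, and $\sum p_i^2=0$ is the only linear relation between their squares. These are the arithmetically Gorenstein self-associated point sets \cite[Sect.~7]{EP}, and their cones are the Gorenstein $L_{2n}^n$. Now $K$ is the annihilator of $\sum p_i^2W\subset S^3W$, so Proposition \ref{prop:T1} reads
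\begin{equation}\label{eq:syz}
\dim T^1_{-1}=\dim\Bigl\{(w_i)\in W^{2n}\Bigm|\sum p_i^2w_i=0\Bigr\}-n .
\end{equation}
The term $n$ accounts for the constant solutions $w_i=w$.

The curve is isomorphic to its tangent cone. Indeed, after multiplication with an element of $1+\m^2$ the form $u\,dt/h^3$ has no residues. It then equals $dz_i/z_i^3$ in suitable parameters on the branches, and in these parameters \eqref{eq:ring} is graded.

The first part of the next lemma is in \cite[Sect.~4.2]{St}. We include a proof, as we need it for points in special position.

\begin{lemma}\label{lem:lines}
A Gorenstein $L_{2n}^n$ has $T^1_l=0$ for $l>0$. It is smoothable if and only if $\Gamma$ is a limit of hyperplane sections of smooth canonical curves of genus $n+1$. In that case $\dim T^1_{-1}\geq6$ if $n=8$, and $\dim T^1_{-1}\geq2$ if $n=10$.
\end{lemma}

\begin{proof}
The space $N_l$ embeds in the space $E^n/E\gamma$ of normal vector fields. For $l>0$ the space $R_{l+1}^n$ surjects onto the latter, because $R_{l+1}\supset\ker\tau$ and $f\mapsto\tau(f\gamma)$ maps $E$ onto $\k^n$. So $T^1_l=0$. By \cite{Pi} a smoothing then extends to the closure of the cone in $\P^n$, and the smooth fibres are canonical curves. Conversely, a canonical curve is projectively normal, so its cone is the total space of a smoothing of the cone over a transversal hyperplane section.

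A canonical curve $D$ of genus $g$ has $h^0(\mathcal N_D(-1))=g+c$, where $c$ is the corank of the Wahl map \cite{Wa}. For general $D$ one has $c=5$ if $g=9$ and $c=1$ if $g=11$ \cite{CM}, and in both cases $H^0(\mathcal N_D(-2))=0$ \cite{CLM}. This last space is the kernel of the restriction $H^0(\mathcal N_D(-1))\to N_{-1}$. So $\dim T^1_{-1}\geq c+1$, and the inequality passes to limits by semicontinuity of $\dim K$.
\end{proof}

\section{An irreducible curve}

\begin{prop}\label{prop:example}
The curve parametrised by
\[
(t^{16},\,t^{17},\,t^{18},\,t^{19}+t^{27},\,t^{20}-t^{28},\,t^{21},\,t^{22},\,t^{23})
\]
is self-associated and has $K=0$. It is therefore Gorenstein and not smoothable.
\end{prop}

\begin{proof}
Take $h=t^{16}$, $u=1$ and $\gamma_a=t^a(1+\alpha_at^8)$ for $0\leq a\leq7$, where $\alpha=(0,0,0,1,-1,0,0,0)$. No product $\gamma_a\gamma_b$ contains $t^{15}$, and these products have all orders from $0$ to $14$. So $V$ is Lagrangian and satisfies \eqref{eq:square}. Scaling $\alpha$ to $0$ shows that $V\in X_h^+$. As $b(8)=0$, it remains by Propositions \ref{prop:T1} and \ref{prop:filtered} to prove $K=0$.

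Give $x_a$ weight $a$. The space $K$ is graded by the weight modulo $8$. Suppose $F\in K$ is non-zero and homogeneous for this grading, and let $F_0$ be its part of lowest weight, say $s+8$. Quadrics have weight at most $14$, so $\nabla F_0$ vanishes on the rational normal curve $x_a=t^a$. Then $F_0$ vanishes on the secant variety, and is a combination of the maximal minors
\[
H_{ijk}=\det\begin{pmatrix}x_i&x_j&x_k\\x_{i+1}&x_{j+1}&x_{k+1}\\x_{i+2}&x_{j+2}&x_{k+2}\end{pmatrix},\qquad0\leq i<j<k\leq5,
\]
of the Hankel matrix (see \cite{Ei}), with $i+j+k=s+5$. Hence $-2\leq s\leq7$. As cubics have weight at most $21$, we get $F=F_0+F_1$ with $F_1$ of weight $s+16$.

Write $x=\one+y$, where $\one=(1,\dots,1)$, and $z_j=y_j-2y_{j+1}+y_{j+2}$. Row operations show that the expansion of $H_{ijk}$ in $y$ starts with the quadratic form
\[
q_{ijk}=z_iz_k-z_j^2+(z_k-z_j)\sum_{i<l<j}z_l+(z_i-z_j)\sum_{j<l<k}z_l .
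\]
Let $q$ be the corresponding form for $F_0$. The point $y=\alpha$ gives $z=\beta=(0,1,-3,3,-1,0)$. Put $\eta_j=\partial q/\partial z_j(\beta)$ for $0\leq j\leq5$, and $\eta_j=0$ otherwise. Let $c_a=\partial_aF_1(\one)$. For $a\leq s$ we have $c_a=0$ for reasons of weight. For $a>s$ the coefficient of $t^{s+16-a}$ in $\partial_aF(\gamma)$ has to vanish, so
\[
c_a=-(\eta_a-2\eta_{a-1}+\eta_{a-2}).
\]
The coefficients of $t^{s+16}$ and $t^{s+24}$ in $F(\gamma)$ give $F_1(\one)=0$ and $q(\beta)+\sum\alpha_ac_a=0$. By the Euler identities for degree and weight, $\sum c_a=\sum ac_a=0$. Substituting the values of the $c_a$ we find
\begin{equation}\label{eq:three}
\eta_{s-1}=\eta_s=0,\qquad\theta:=q(\beta)-\sum_{j>s}\beta_j\eta_j=0 .
\end{equation}
The vector $(\eta_{s-1},\eta_s,\theta)$ is linear in $F_0$. Its values on the minors are as follows.
\[
\begin{array}{r|lll}
s&\multicolumn{3}{c}{ijk\colon(\eta_{s-1},\eta_s,\theta)}\\\hline
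-2&012\colon(0,0,1)\\
-1&013\colon(0,0,-2)\\
0&014\colon(0,-1,1)&023\colon(0,3,3)\\
1&015\colon(-1,-1,-1)&024\colon(2,2,0)&123\colon(0,3,9)\\
2&025\colon(3,3,-6)&034\colon(-4,-4,9)&124\colon(2,3,-9)\\
3&035\colon(-3,-3,-3)&125\colon(4,4,3)&134\colon(-4,-3,0)\\
4&045\colon(1,1,0)&135\colon(-2,-2,2)&234\colon(-6,-3,-6)\\
5&145\colon(2,1,-1)&235\colon(-6,-3,-3)\\
6&245\colon(0,0,2)\\
7&345\colon(0,0,-1)
\end{array}
\]
In each row the vectors are independent; for $s=1,2,3,4$ the determinants are $-6,-3,-3,-6$. So \eqref{eq:three} forces $F_0=0$, a contradiction.
\end{proof}

\section{Multiplicity sixteen}

\subsection{}
For $n=8$ the space $K$ decides smoothability without any assumption of generality.

\begin{thm}\label{thm:sixteen}
A self-associated curve in $\A^8$ is smoothable if and only if $K\neq0$. In that case $\dim K\geq6$.
\end{thm}

We first treat sixteen lines. Let $X$ be one component of the variety of Lagrangians in $\k^{16}$, with tautological bundle $\mathcal V$. It is homogeneous under $\operatorname{SO}(16)$, of dimension $28$, with Picard group $\mathbb Z$. The space $K$ is the kernel of the map
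\[
\nabla\colon S^3\mathcal V\longrightarrow\mathcal V\otimes\ker\tau
\]
between bundles of rank $120$. Its determinant $\Delta$ is a section of $(\det\mathcal V^*)^{\otimes(45-15)}$, non-zero by Proposition \ref{prop:example} and Lemma \ref{lem:spec}.

Let $\Sigma$ be the group of signed permutation matrices of determinant $1$. Two points of $X$ satisfying \eqref{eq:square} give projectively equivalent sets if and only if they lie in one $\Sigma$-orbit. Let $S\subset X$ be the closure of the locus of hyperplane sections of smooth canonical curves of genus $9$. These sections form an irreducible family, so $\Sigma$ permutes the components of $S$ transitively. Canonical curves in $\P^8$ depend on $24+80$ parameters. Those with a fixed hyperplane section have, at a general curve $D$, the $14$-dimensional tangent space $H^0(\mathcal N_D(-1))$. Hence $\dim S\geq104-14-\dim\operatorname{PGL}(8)=27$. By Lemma \ref{lem:lines} the corank of $\nabla$ on $S$ is at least $6$. Therefore $S$ is a divisor and $\operatorname{div}\Delta\geq6S$.

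\begin{prop}\label{prop:divisor}
We have $\operatorname{div}\Delta=6S$.
\end{prop}

\begin{proof}
Write $\k^{16}=\k^{14}\oplus\k^2$, and let $e=(i,1)$ and $e'=(-i,1)$ be isotropic vectors in $\k^2$. If $e'\notin V$, then
\[
V\cap e'^\perp=\{v+d(v)e'\mid v\in V_0\}
\]
for a Lagrangian $V_0\subset\k^{14}$ and some $d\in V_0^*$. This identifies an open subset of $X$, with complement of codimension $7$, with a vector bundle over a component $X_0$ of the variety of such $V_0$. The zero section is $\{V\ni e\}$. The torus $T=\operatorname{SO}(2)$ acts by scalar multiplication on $d$. Let $L$ be the closure of a general orbit. It joins a space containing $e$ to a space containing $e'$. The weights of $T$ on $\det\mathcal V$ at these two points are $\pm1$, so $\det\mathcal V^*$ has degree $2$ on $L$, and $\operatorname{div}\Delta\cdot L=60$. As non-zero effective divisors on $X$ are ample, it suffices to show that $S\cdot L\geq10$.

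Over an open subset of $X_0$ let $f=f_k+f_{k+1}+\cdots$ be an equation of $S$, with $f_j$ homogeneous of degree $j$ in $d$ and $f_k\neq0$. Then $S$ meets $L$ with multiplicity $k$ at one end. The same holds at the other end, as an element of $\Sigma$ interchanges $e$ and $e'$. The polynomial $f$ is not homogeneous. Otherwise $S$ would be invariant under $T$ and its $\Sigma$-conjugates, which generate $\operatorname{SO}(16)$. Because $\Sigma\cap T$ has order $4$, only degrees $j\equiv k\bmod4$ occur in $f$. Thus $S\cdot L\geq2k+4$, and we have to prove that $k\geq3$.

A general $V_0$ is given by a hyperplane section of a smooth canonical curve $D$ of genus $8$ \cite{Pe}, that is, by a differential $\omega$ with simple zeros $P_1,\dots,P_{14}$. Explicitly, $V_0=H^0(\Omega_D)/\k\omega$, with coordinates satisfying $p_j(\alpha)^2=\res_{P_j}\alpha^2/\omega$; the relation $\sum p_j^2=0$ is the residue theorem. Choose general points $P,Q\in D$ and a differential $\eta$ having only simple poles at $P$ and $Q$, with residues $1$ and $-1$. Then $\omega_s=\omega+s\eta$ is a regular differential on the nodal curve of genus $9$ obtained by identifying $P$ and $Q$. For general $s$ it has $16$ simple zeros. The same residue formula gives a map $H^0(\Omega_D)\to\k^{16}$ with isotropic image $V_s$.

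The first $14$ coordinates of this map are $p_j(\alpha)+O(s)$. In a parameter $z$ at $P$ with $\omega=dz$, the new zero lies at $z=-s+O(s^2)$, and there $\omega_s/dz$ has derivative $-s^{-1}(1+O(s))$. At $Q$ the signs are opposite. So the last two coordinates are
\[
\sqrt s\,\bigl(i\,\psi_P(\alpha),\ \psi_Q(\alpha)\bigr)+O(s^{3/2}),\qquad\psi_P(\alpha)=(\alpha/\omega)(P).
\]
It follows that $V_s$ has dimension $8$ and tends to $V_0\oplus\k e$, with fibre coordinate
\[
d=\tfrac12\sqrt s\,(\psi_Q-\psi_P)+O(s^{3/2}).
\]
A nodal curve can be smoothed together with its differentials, so $V_s\in S$. Hence $f_k(\psi_Q-\psi_P)=0$ for all $P$ and $Q$. For fixed $P$ the vectors $\psi_Q-\psi_P$ span $V_0^*$, and $f_k$ vanishes on these vectors and on their differences. By polarisation no non-zero form of degree at most $2$ does so. Therefore $k\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sixteen}]
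If $K=0$, the curve is not smoothable by Propositions \ref{prop:T1} and \ref{prop:filtered}. Let $Z\subset\F_8$ be the locus where $K\neq0$. At points of $Z$ where $h$ has simple roots, the curve is smoothable and $\dim K\geq6$, by Proposition \ref{prop:divisor} and Lemma \ref{lem:lines}. Both properties are closed, so it suffices to show that these points are dense in $Z$.

The image of \eqref{eq:conormal} is annihilated by the $8$-dimensional space of linear forms $\tau\circ\partial_w$. So $K$ is the kernel of a map between two bundles of rank $104$ on $\F_8$, and $Z$ is locally given by one equation. A component of $Z$ lying over the discriminant in $\A^{16}$ would therefore contain a component of the fibre of $\F_8$ over a general $h$ in the discriminant. But such an $h$ has a simple root, so by Proposition \ref{prop:example} and Lemma \ref{lem:spec} we have $K=0$ on a dense subset of this fibre.
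\end{proof}

\subsection{}
The gap between $0$ and $6$ enables us to handle the second family of irreducible curves.

\begin{prop}\label{prop:even}
The general point of $X^-_{t^{16}}$ satisfies \eqref{eq:square} and has $K=0$.
\end{prop}

\begin{proof}
The entries of
\[
\gamma^\varepsilon=(1,\ t,\ t^2,\ t^3+\varepsilon t^{10},\ t^5-\varepsilon t^{12},\ t^6-\varepsilon t^4,\ t^7,\ t^{11}+\varepsilon t^9)
\]
span a Lagrangian. For $\varepsilon=0$ it satisfies \eqref{eq:square} and meets $\langle1,\dots,t^7\rangle$ in codimension one, so it lies in $X^-$. By Theorem \ref{thm:sixteen} it suffices to show that $\dim K(\gamma^\varepsilon)\leq5$ for general $\varepsilon$.

We first compute $K(\gamma^0)$, which is graded. Index the variables by their weights $0,1,2,3,5,6,7$ and $e=11$, and write $abc$ for $x_ax_bx_c$. The equations for a cubic of weight $s$ are $\partial_aF(\one)=0$ for $a\geq s-15$, and $F(\one)=0$ if $s\leq31$. For $s\leq17$ they imply $\partial_aF(\one)=0$ for all $a$, by the two Euler identities. In this range no variable can occur in just one monomial of $F$, and repeated use of this remark gives $F=0$ for $s\leq7$ and $s=11,16,17$. For $20\leq s\leq31$, $s\neq23$, there are at most three monomials. They are eliminated by $F(\one)=\partial_eF(\one)=0$, together with $\partial_7F(\one)=0$ if $s\leq21$. In the remaining weights the equations force the coefficients to be proportional to the vector shown below. For $s=8,10,12$ this is so without using the equation with $a=1,3,5$ respectively, and that equation then gives $F=0$.
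\[
\begin{array}{r|l|l}
s&\text{monomials}&\text{coefficients}\\\hline
8&017,026,035,116,125,233&0,2,-2,-2,2,1\\
10&037,055,127,136,226,235&1,-1,-1,1,-1,2\\
12&01e,057,066,156,237,255,336&0,1,-1,0,-1,1,2\\\hline
9&027,036,117,126,135,225,333&1,-1,-1,1,1,-1,0\\
13&02e,067,11e,157,166,256,337,355&1,-1,-1,1,1,-1,0,0\\
14&03e,077,12e,167,257,266,356&1,-1,-1,1,1,0,-1\\
15&13e,177,22e,267,357,366,555&1,-1,-1,2,0,-1,0\\
18&07e,16e,25e,567,666&1,-2,1,-1,1\\
19&17e,26e,35e,577,667&1,-2,1,-1,1\\
23&1ee,57e,66e&0,1,-1\\
33&eee&1
\end{array}
\]
The last eight rows form a basis of $K(\gamma^0)$.

There are no cubic monomials of weight $26$, $30$ or $31$. So if $F$ lies in the limit of $K(\gamma^\varepsilon)$ for $\varepsilon\to0$, the coefficients of $\varepsilon t^{26}$, $\varepsilon t^{30}$ and $\varepsilon t^{31}$ in $F(\gamma^\varepsilon)$ vanish. For the basis elements of weight $19$, $23$ and $33$ these coefficients are $(1,0,0)$, $(0,-1,0)$ and $(0,0,3)$. The limit therefore has dimension at most $5$.
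\end{proof}

\section{Higher embedding dimension}

\subsection{}
We now pass from $n$ to $n+1$ for irreducible curves. Let $E_n=\k[t]/(t^{2n})$, with $\tau$ the coefficient of $t^{2n-1}$. We call $\gamma\in\k[[t]]^n$ Lagrangian if its entries give a basis of a Lagrangian in $E_n$. In this subsection general means general in either component. Let $K'(\gamma)$ be defined as $K(\gamma)$, but with the weaker condition $F(\gamma)\equiv0\bmod t^{4n-1}$. Then $K(\gamma)$ has codimension at most one in $K'(\gamma)$.

If $\gamma$ is Lagrangian, the entries of $t\gamma$ span an isotropic subspace of dimension $n$ in $E_{n+1}$. It lies in exactly two Lagrangians. One of them contains $t^{2n+1}$. The other is not orthogonal to $t^{2n+1}$, so it has a basis
\[
\tilde\gamma=(\gamma_0,t\gamma),\qquad\gamma_0(0)=1 .
\]
Every Lagrangian in $E_{n+1}$ containing a unit arises in this way. Thus $\tilde\gamma$ is general if $\gamma$ is general modulo $t^{2n+1}$. We consider the space of quadrics
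\[
J(\gamma)=\{G\mid\nabla G(\gamma(0))=0,\ \ G(\gamma)\equiv0\bmod t^{2n+2}\}.
\]

\begin{lemma}\label{lem:J}
For $n\geq6$ a general Lagrangian $\gamma$ satisfies \eqref{eq:square}, and $\dim J(\gamma)=b(n+1)-b(n)+1$.
\end{lemma}

\begin{proof}
For $m\geq5$ the monomials with exponents in
\[
\{0,\dots,m-3,\,m,\,m+1\}\quad\text{or}\quad\{0,\dots,m-4,\,m-2,\,m-1,\,m+2\}
\]
span Lagrangians in $E_m$, one in each component. In both cases every integer from $0$ to $2m+1$, except $2m-1$, is a sum of two exponents. With $m=n$ this gives \eqref{eq:square}. Now write $\gamma=(\beta_0,t\beta)$ with $\beta$ Lagrangian in $E_{n-1}$. Then $J(\gamma)$ consists of the quadrics in $n-1$ variables with $G(\beta)\equiv0\bmod t^{2n}$. The coefficient of $t^{2n-3}$ vanishes automatically, and the case $m=n-1$ shows that the other $2n-1$ conditions are in general independent. Finally $\binom n2-2n=b(n+1)-b(n)$.
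\end{proof}

\begin{lemma}\label{lem:sequence}
There is an exact sequence
\[
0\longrightarrow K(\gamma)\longrightarrow K'(\tilde\gamma)\xrightarrow{\ \partial/\partial x_0\ }J(\gamma).
\]
\end{lemma}

\begin{proof}
A cubic $F\in K'(\tilde\gamma)$ is singular at $(1,0,\dots,0)$, so $F=x_0G+H$ with $G$ and $H$ forms in $x_1,\dots,x_n$. They satisfy
\begin{align}
t\,\nabla H(\gamma)+\gamma_0\nabla G(\gamma)&\equiv0\bmod t^{2n+1},\label{eq:grad}\\
t\,H(\gamma)+\gamma_0\,G(\gamma)&\equiv0\bmod t^{4n+1}.\label{eq:value}
\end{align}
For $G=0$ these are all the conditions, and they say that $H\in K(\gamma)$. In general \eqref{eq:grad} gives $\nabla G(\gamma(0))=0$. Differentiate \eqref{eq:value} and subtract the scalar product of \eqref{eq:grad} with $\gamma'$. The result is $H(\gamma)+\gamma_0'G(\gamma)\equiv0\bmod t^{2n+1}$. Inserting this in \eqref{eq:value} we get $(\gamma_0-t\gamma_0')G(\gamma)\equiv0\bmod t^{2n+2}$, so $G\in J(\gamma)$.
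\end{proof}

\begin{prop}\label{prop:induction}
A general Lagrangian $\gamma$ has $\dim K'(\gamma)\leq b(n)+1$ for all $n\geq8$, and $\dim K(\gamma)=b(n)$ for $n=8$ and $n\geq10$.
\end{prop}

\begin{proof}
We have $\dim K(\gamma)\geq b(n)$ by Proposition \ref{prop:T1}. The case $n=8$ follows from Propositions \ref{prop:example} and \ref{prop:even}. Assume the result up to $n\geq8$, and let $\gamma$ be general. For $d\in\k^n$ put $\gamma^d=\gamma+t^{2n}d$, so that $K(\gamma^d)=K(\gamma)$.

\emph{The bound for $K'$.} By semicontinuity it suffices to find one $d$ with $\dim K'(\tilde\gamma^d)\leq b(n+1)+1$. If $\dim K(\gamma)=b(n)$, the two lemmas show that $d=0$ works. Otherwise $K(\gamma)=K'(\gamma)$ has dimension $b(n)+1$. We then need a $d$ for which $J(\gamma^d)$ has the dimension given in Lemma \ref{lem:J} and $K'(\tilde\gamma^d)\to J(\gamma^d)$ is not surjective.

Take $0\neq G\in J(\gamma)$. The non-zero elements of a general Lagrangian have order at most $n$, so $G$ is not a product of linear forms and vanishes on no hyperplane. If $d\cdot\nabla G(\gamma'(0))=0$, then $G\in J(\gamma^{\pm d})$. Choose $d$ general with this property. Then $G(d)\neq0$, and $J(\gamma^{\pm d})$ has the same dimension as $J(\gamma)$. Choose $a\in\k[t]$ with $\tau(a\gamma)=-d$. As first entry of $\tilde\gamma^{\pm d}$ we can take $\gamma_0\pm ta+c_\pm t^{2n+1}$: it is orthogonal to $t\gamma^{\pm d}$, and isotropic for a suitable constant $c_\pm$.

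Suppose that for each $j\in\{-1,0,1\}$ there is a cubic $x_0G+H_j$ in $K'(\tilde\gamma^{jd})$. Taylor's formula gives
\begin{align*}
H_j(\gamma)&\equiv H_j(\gamma^{jd})-t^{2n}jd\cdot\nabla H_j(\gamma^{jd})\bmod t^{4n},\\
G(\gamma)&=G(\gamma^{jd})-t^{2n}jd\cdot\nabla G(\gamma^{jd})+j^2t^{4n}G(d).
\end{align*}
So \eqref{eq:grad} and \eqref{eq:value} for $\gamma^{jd}$ become
\begin{align*}
\nabla H_j(\gamma)&\equiv-(\gamma_0+jta)\,\nabla G(\gamma)/t-j\,t^{2n-1}\nabla G(d)\bmod t^{2n},\\
H_j(\gamma)&\equiv-(\gamma_0+jta)\,G(\gamma)/t+j^2\,t^{4n-1}G(d)\bmod t^{4n}.
\end{align*}
The cubic $H=H_1+H_{-1}-2H_0$ thus has $\nabla H(\gamma)\equiv0\bmod t^{2n}$ and $H(\gamma)\equiv2G(d)t^{4n-1}\bmod t^{4n}$. This contradicts $K(\gamma)=K'(\gamma)$. Hence one of $-d$, $0$, $d$ is as required.

\emph{The bound for $K$.} Let $n\geq9$. It remains to show that $K(\tilde\gamma^d)\neq K'(\tilde\gamma^d)$ for general $d$. Write $\gamma=\tilde\beta$ and $p=\gamma(0)$. By Lemma \ref{lem:sequence} the cubics $H\in K(\gamma)$ with $\partial_pH=0$ lie in $K(\beta)$, and
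\[
\dim K(\beta)\leq b(n-1)+1<b(n)\leq\dim K(\gamma).
\]
So some $H\in K(\gamma)$ has $\partial_pH\neq0$. The coefficient of $t^{4n}$ in $H(\gamma^d)$ is a polynomial in $d$ with quadratic part $\partial_pH(d)$, so it is non-zero for general $d$. Then $H$ lies in $K'(\tilde\gamma^d)$, but not in $K(\tilde\gamma^d)$, because $H(\tilde\gamma^d)=t^3H(\gamma^d)$ has order $4n+3$.
\end{proof}

\subsection{}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $n\geq3$ and let $m_1,\dots,m_r$ be positive integers with sum $2n$.
\begin{enumerate}
\item If $n\leq7$ or $n=9$, every self-associated curve in $\A^n$ is smoothable.
\item If $n=8$ or $n\geq10$, the general self-associated curve in $\A^n$ with branches of multiplicities $m_1,\dots,m_r$ is not smoothable. Its tangent cone has $T^1_l=0$ for all $l<0$, and it deforms only into self-associated curves in $\A^n$.
\end{enumerate}
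\end{thm}

\begin{proof}
As $\F_n$ is smooth over $\A^{2n}$, every self-associated curve is a limit of general Gorenstein $L_{2n}^n$. For $n\leq7$ and $n=9$ these are smoothable \cite[Thm.~4.7]{St}. For the other values of $n$, Lemma \ref{lem:J}, Proposition \ref{prop:induction} and Lemma \ref{lem:spec} show that \eqref{eq:square} and $\dim K=b(n)$ hold on a dense open subset of $X_h$, for every $h$. Now apply Propositions \ref{prop:T1} and \ref{prop:filtered}.
\end{proof}

\begin{cor}
The general irreducible curve singularity with the symmetric value semigroup $\langle2n,2n+1,\dots,3n-1\rangle$ is smoothable if and only if $n\leq7$ or $n=9$.
\end{cor}

\begin{proof}
The semigroup has $3n$ gaps and conductor $6n$, and every integer from $6n$ on is the value of an element of $\m^3$. So these curves are self-associated. They are those for which the elements of $V$ have orders $0,\dots,n-1$, and this condition defines a dense open subset of $X^+_{t^{2n}}$.
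\end{proof}

\section{Generic and special curves}

\subsection{}
Theorem \ref{thm:main} determines the versal deformation of Stevens' non-smoothable cones. They are generic singularities in the sense of \cite[Sect.~5]{St}.

\begin{cor}\label{cor:generic}
For $n=8$ and $n\geq10$ the general Gorenstein $L_{2n}^n$ has $T^1=T^1_0$. The base space of its versal deformation is smooth of dimension $\binom n2$, and all fibres are Gorenstein $L_{2n}^n$.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:main} and Lemma \ref{lem:lines}. No quadric is singular along $\Gamma$, so local duality gives $\dim N_0=2n(n-1)-\binom{n-1}2$. A linear vector field tangent to the lines acts on $V$ by an element $f\in E$ with $fV\subset V$, and $f$ is constant by \eqref{eq:square}. Thus $\dim T^1_0=\dim N_0-(n^2-1)=\binom n2$. This is the dimension of the family of cones over $X_h$, in which each isomorphism class occurs finitely often.
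\end{proof}

\begin{ex}\label{ex:hadamard}
Let $W$ have a basis $v_a$ indexed by $\mathbb F_2^3$. Take the eight points $v_a$ and the eight points $\sum\chi(a)v_a$, where $\chi$ runs over the characters. Their squares span the $15$-dimensional space with basis the $v_a^2$ and the $Q_s=\sum v_bv_c$, $s\neq0$, the sum being over the pairs with $b+c=s$. The relation between the squares involves all sixteen points, so the cone is a Gorenstein $L_{16}^8$. Fix $c$ and work modulo the $v_a^2$. The seven products $v_aQ_{a+c}$, $a\neq c$, are expressed in the seven square-free monomials with index sum $c$ by the incidence matrix of the Fano plane, which is invertible. So $K=0$, and the conclusion of Corollary \ref{cor:generic} holds for this cone.
\end{ex}

\subsection{}
Finally we determine how far Theorem \ref{thm:sixteen} extends.

\begin{thm}\label{thm:sharp}
For $n\leq9$ a self-associated curve in $\A^n$ is smoothable if and only if $\dim K>b(n)$. For every $n\geq10$ there is a non-smoothable Gorenstein $L_{2n}^n$ with $\dim K>b(n)$.
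\end{thm}

\begin{proof}
The case $n=8$ is Theorem \ref{thm:sixteen}. For $n\leq7$ and $n=9$ all curves are smoothable. The inequality holds for $n\leq7$ because $b(n)<0$, and for $n=9$ by Propositions \ref{prop:T1} and \ref{prop:filtered}.

Let $n\geq11$. Take a general self-associated set $p_1,\dots,p_{2n-2}$ in a hyperplane of $W$ and a vector $v$ outside it. Replace $p_1$ by the three vectors $q_\zeta=(p_1+\zeta v)/\sqrt3$, where $\zeta^3=1$. As $\sum q_\zeta^2=p_1^2$, we get a Gorenstein $L_{2n}^n$. Three squares in two variables have a linear syzygy, so $\dim K>b(n)$ by \eqref{eq:syz}. These sets have $\binom{n-1}2>4n$ moduli, whereas hyperplane sections of canonical curves have at most $4n$. By Lemma \ref{lem:lines} the general such cone is not smoothable.

For $n=10$ it suffices by Lemma \ref{lem:lines} to find a cone with $\dim T^1_{-1}=1$. Let $p_1,\dots,p_{16}\in W_1$ be the points of Example \ref{ex:hadamard}, scaled so that $\sum p_i^2=0$, where $p_1,p_2,p_3$ are the $v_a$ for the non-zero elements of a subgroup of order $4$. Let $U$ be their span and $Q=p_1^2+p_2^2+p_3^2$. Modulo $U$ the other five $v_a^2$ and the seven $Q_s$ stay independent, so $p_4^2,\dots,p_{16}^2$ satisfy only one relation in $S^2(W_1/U)$. Put $Y=S^3U\cap\sum_{i>3}p_i^2W_1$. Since the $p_i^2$ have only constant syzygies, $Y$ meets the hyperplane $\sum_{i\leq3}p_i^2U$ of $S^3U$ in $QU$. Thus $\dim Y/QU\leq1$.

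Next take ten points $r_1,r_2,r_3,q_1,\dots,q_7\in W_2=\k^5$ on a rational normal quartic, scaled so that $\sum q_j^2=\sum r_i^2$. Identify $\langle r_1,r_2,r_3\rangle$ with $U$ in such a way that $\sum r_i^2=Q$. A combination $\sum c_jq_j^2$ lies in $S^2U$ only if all $c_j$ are equal, because the binary octics vanishing at the $r_i$ impose six independent conditions. The quartic has normal bundle $\mO_{\P^1}(6)^3$, so a cubic singular at the seven $q_j$ is singular along it. The only such cubic is therefore the Hankel determinant $F$, and the $q_j^2$ have exactly $35-34=1$ linear syzygy. The cubic $F$ does not vanish on $U$, and gives a non-zero linear form on $S^3U/QU$. This is an irreducible representation of the orthogonal group of $Q$, so we can choose the identification such that $F$ is injective on $Y/QU$.

Write $W_1=A\oplus U$, $W_2=U\oplus B$ and $W=A\oplus U\oplus B$. By the above, the squares of the $20$ vectors $p_4,\dots,p_{16},q_1,\dots,q_7$ satisfy only the relation that their sum is zero. So they define a Gorenstein $L_{20}^{10}$. Consider a syzygy $\sum_{i>3}p_i^2w_i+\sum q_j^2u_j=0$. Its component in $S^2A\otimes B$ shows that the $w_i$ are equal modulo $W_1$. Subtracting a constant syzygy we may assume $w_i\in W_1$. The terms of degree one in $A$ then show that the $u_j$ are equal modulo $W_2$, so we may also assume $u_j\in W_2$. Now $\sum q_j^2u_j$ lies in $Y$ and is annihilated by $F$, so it equals $Qu$ with $u\in U$. After subtracting $u$ from all entries, both sums vanish separately. Then all $w_i$ are zero and $(u_j)$ is a multiple of the one syzygy of the $q_j^2$. By \eqref{eq:syz} we get $\dim T^1_{-1}=1$.
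\end{proof}

\begin{thebibliography}{CLM}

\bibitem[BCR]{BCR} C. Bertone, F. Cioffi and M. Roggero, \emph{Smoothable Gorenstein points via marked schemes and double-generic initial ideals}, Exp. Math. \textbf{31} (2022), 120--137.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{On Zariski's criterion for equisingularity and non-smoothable monomial curves}, preprint, 1980.

\bibitem[CC]{CC} \emph{Canonical curves from self-associated points}, preprint, 2026, arXiv:2612.13979.

\bibitem[CLM]{CLM} C. Ciliberto, A. Lopez and R. Miranda, \emph{Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds}, Invent. Math. \textbf{114} (1993), 641--667.

\bibitem[CM]{CM} C. Ciliberto and R. Miranda, \emph{On the Gaussian map for canonical curves of low genus}, Duke Math. J. \textbf{61} (1990), 417--443.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. \textbf{110} (1988), 541--575.

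\bibitem[EP]{EP} D. Eisenbud and S. Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem[IE]{IE} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. \textbf{36} (1978), 145--188.

\bibitem[Je]{Je} J. Jelisiejew, \emph{VSPs of cubic fourfolds and the Gorenstein locus of the Hilbert scheme of 14 points on $\A^6$}, Linear Algebra Appl. \textbf{557} (2018), 265--286.

\bibitem[Mu]{Mu} D. Mumford, \emph{Pathologies IV}, Amer. J. Math. \textbf{97} (1975), 847--849.

\bibitem[Pe]{Pe} I. Petrakiev, \emph{On self-associated sets of points in small projective spaces}, Comm. Algebra \textbf{37} (2009), 397--405.

\bibitem[Pi]{Pi} H. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Sc]{Sc} M. Schlessinger, \emph{On rigid singularities}, Rice Univ. Studies \textbf{59} (1973), 147--162.

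\bibitem[St]{St} J. Stevens, \emph{Non-smoothable curve singularities}, arXiv:2504.00854.

\bibitem[Sz]{Sz} R. Szafarczyk, \emph{New elementary components of the Gorenstein locus of the Hilbert scheme of points}, arXiv:2206.03732.

\bibitem[Wa]{Wa} J. Wahl, \emph{The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. \textbf{55} (1987), 843--871.

\end{thebibliography}
\end{document}
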